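\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Signature of a Rough Path: A Short Proof of Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boedihardjo, Geng, Lyons and Yang showed that a weakly geometric rough
path in a Banach space has trivial signature exactly when it is
tree-like. We give a short proof of both implications under the same
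hypotheses. The only theorem about rough paths that we use is the
extension theorem, which defines the signature. The main step is to show
that every H\"older quadrilateral of group-like elements has two opposite
sides which meet.
\end{abstract}

\section{Introduction}

K.T. Chen \cite{Chen54} attached to a path $x$ the series
\[
S(x)=\one+\sum_{n\geq1}\int_{0<t_{1}<\ldots<t_{n}<T}
\mathrm{d}x_{t_{1}}\otimes\ldots\otimes\mathrm{d}x_{t_{n}},
\]
now called its \textit{signature}. He later showed that it determines an
irreducible, piecewise regular path up to translation and change of
parameter \cite{Chen58}. Backtracking leaves no trace in $S(x)$, and the
uniqueness problem asks whether anything else is lost. Hambly and Lyons
\cite{HL} settled the problem for paths of bounded variation in $\R^{d}$,
and Le Jan and Qian \cite{LQ} for Brownian sample paths. Boedihardjo,
Geng, Lyons and Yang \cite{BGLY} settled it for all weakly geometric rough
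paths, using the following description of backtracking.

\begin{defn}
\label{def:tree}A continuous path $x:[0,T]\to E$ in a topological space is
called \textit{tree-like} when it can be written as $x=\psi\circ\phi$, with
$\phi$ a continuous path in an $\R$-tree $\tau$ satisfying
$\phi(0)=\phi(T)$, and $\psi$ any map from $\tau$ to $E$.
\end{defn}

Our purpose is to give a simpler proof of their theorem. The notation is
recalled in Section \ref{sec:setting}.

\begin{thm}[\cite{BGLY}]
\label{thm:main}Suppose that the tensor powers of a Banach space $V$ carry
norms obeying conditions 1--3 of Section \ref{sec:setting}. For every
$p\geq1$ and $x\in WG\Omega_{p}(V)$,
\[
S(x)=\one\iff x\mbox{ is tree-like}.
\]
\end{thm}

The closest earlier work, after \cite{BGLY} itself, is the proof for
bounded variation paths in $\R^{d}$ by Schachermayer, Teichmann and
Tissot-Daguette \cite{STT}. They map the \textit{signature path}
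$t\mapsto S(x|_{[0,t]})$ to the plane using the Stone--Weierstrass theorem,
and show by a winding number argument that it is never a simple closed
curve. They remark that this carries over to rough paths. Two points then
require proof, which is not given there. The integral of a $1$-form is no
longer controlled by its uniform norm, and a simple closed curve in the
range of a signature path is not known in advance to have finite
$p$-variation. For the converse implication they note that their method
does not extend, and they regard the argument of \cite{BGLY} as the easiest
available.

Our proof runs as follows. If $x$ is tree-like, then $S(x)$ is a limit of
finite products whose factors cancel in pairs (Section \ref{sec:easy}). For
the other implication, we prove that a quadrilateral made of four signature
paths has two opposite sides which meet (Sections \ref{sec:estimate} and
\ref{sec:quad}). It follows that among the signature paths joining two
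points there is one with smallest image (Section \ref{sec:smallest}). The
size of this image is a height function, and the height function codes the
tree (Section \ref{sec:height}).

\begin{rem}
Most of the machinery of \cite{BGLY} drops out. We do not lift the
truncated signature to a new rough path or push rough paths forward to
finite dimensions. The theory of rough integration is replaced by one
estimate for polynomials in two variables. No rough path is approximated by
others, so continuity of the signature map is not needed. Nor do we need a
partial order or a tree metric on the set of all signatures.
\end{rem}

\begin{rem}
We keep four ideas from \cite{BGLY}: sampling a loop at the vertices of a
finite subtree, working with the signature path, erasing its loops, and
testing it against a form $f\,\mathrm{d}g$ built from two cut-off
functions. The use of $1$-forms goes back to \cite{HL,LQ}. The reduction to
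the plane by Stone--Weierstrass appears in \cite{STT}. Other borrowed
devices are credited where they occur.
\end{rem}

\section{The signature and its linear functionals}

\subsection{Notation for rough paths}\label{sec:setting}

Let $V$ be a real Banach space. We omit the sign $\otimes$ between tensors,
and call $\xi_{1}\cdots\xi_{n}$, with $\xi_{i}\in V$, a \textit{word}. Put
$V^{\otimes0}=\R$, and let $V^{\otimes n}$ be the completion of the span of
the words of length $n$, for norms such that:
\begin{enumerate}
\item $\|ww'\|\leq\|w\|\,\|w'\|$ for $w\in V^{\otimes j}$ and
$w'\in V^{\otimes k}$;
\item permutations of the factors act isometrically on $V^{\otimes n}$;
\item if $a$ and $b$ are bounded linear functionals on $V^{\otimes j}$ and
$V^{\otimes k}$, then $ww'\mapsto a(w)b(w')$ extends to a bounded linear
functional $a\otimes b$ on $V^{\otimes(j+k)}$.
\end{enumerate}
These are the hypotheses of \cite{BGLY}; the first two say that the norms
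are admissible in the sense of \cite[Definition 1.25]{LCL}.

Let $T((V))=\prod_{n\geq0}V^{\otimes n}$, with unit $\one$. Write $\pi_{n}$
for the component of degree $n$, and $\pi^{(N)}$ for the projection onto
the truncated algebra $T^{(N)}$. The latter is a Banach algebra under the
sum of the norms of the components. A \textit{Lie series} is a series
without constant term whose $n$-th component lies in the closed span of the
Lie brackets of $n$ vectors. The exponentials of Lie series, called
\textit{group-like} elements, form a group $G^{(*)}$. Put
\[
|g|=\sup_{n\geq1}\|\pi_{n}(g)\|^{1/n},\qquad
G=\{g\in G^{(*)}:|g|<\infty\},\qquad d(g,g')=|g^{-1}g'|.
\]
Condition 1 gives $|gg'|\leq|g|+|g'|$. Condition 2 gives $|g^{-1}|=|g|$,
because the anti-automorphism
$\xi_{1}\cdots\xi_{n}\mapsto(-1)^{n}\xi_{n}\cdots\xi_{1}$ negates Lie series
and hence inverts $g$. Thus $d$ is a metric on $G$. The same formulas, with
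$n\leq N$, define a metric on $G^{(N)}=\pi^{(N)}(G^{(*)})$.

Fix $p\geq1$, and set
\[
m=\lfloor p\rfloor,\qquad\theta=(m+1)/p>1.
\]
The space $WG\Omega_{p}(V)$ of \textit{weakly geometric rough paths}
consists of the continuous paths $x:[0,T]\to G^{(m)}$ of finite
$p$-variation, that is, with $\sum_{i}d(x_{t_{i}},x_{t_{i+1}})^{p}$ bounded
over all partitions.

\begin{prop}[Extension theorem; {\cite[Theorem 2.2.1]{Lyons}},
{\cite[Corollary 3.9]{CDLL}}]
For each $x\in WG\Omega_{p}(V)$, exactly one continuous path
$X:[0,T]\to G$ of finite $p$-variation satisfies $X_{0}=\one$ and
$\pi^{(m)}(X_{t})=x_{0}^{-1}x_{t}$ for all $t$.
\end{prop}

We call $X$ the signature path of $x$. By definition, $S(x)=X_{T}$.

\begin{defn}
A \textit{H\"older path} is a map $\gamma:[0,1]\to G$ such that
$d(\gamma_{s},\gamma_{t})\leq C|t-s|^{1/p}$ for some $C$ and all $s,t$.
\end{defn}

Restrictions, reversals and end-to-end concatenations of H\"older paths are
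H\"older paths, once time is rescaled to $[0,1]$. The function
$\sigma(t)=t+\|X|_{[0,t]}\|_{p\text{-var}}^{p}$ is continuous
\cite[Proposition 5.8]{FV} and strictly increasing, and
$d(X_{s},X_{t})^{p}\leq\sigma(t)-\sigma(s)$ for $s\leq t$. Both sides of
Theorem \ref{thm:main} are invariant under reparametrisation, so
\textit{we assume from now on that $T=1$ and that $X$ is a H\"older path.}

\subsection{The shuffle algebra}

The material here is classical (see Ree \cite{Ree}). We include the proofs
to cover the Banach setting. Let $\A=\bigoplus_{n\geq0}(V^{\otimes n})^{*}$.
Its elements are linear functionals on $T((V))$ of finite degree, and they
are determined by their values on words. For a word $w$ of length $n$ and
$I\subseteq\{1,\ldots,n\}$, let $w_{I}$ be the subword with positions in
$I$. For $a,b\in\A$, define the \textit{shuffle} and the
\textit{half-shuffle} by
\[
(ab)(w)=\sum_{I}a(w_{I^{c}})\,b(w_{I}),\qquad
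J(a,b)(w)=\sum_{I\ni n}a(w_{I^{c}})\,b(w_{I}),
\]
with $J(a,b)(\one)=0$. Both belong to $\A$ by conditions 2 and 3. The
shuffle makes $\A$ a commutative and associative algebra with unit
$\pi_{0}$.

For $z\in T((V))$ define $\partial_{z}:\A\to\A$ by
$(\partial_{z}a)(w)=a(wz)$, so that
$\partial_{z}\partial_{z'}=\partial_{zz'}$. Sorting the terms above
according to which subword receives the last letter, we get, for
$\xi\in V$,
\begin{equation}
\partial_{\xi}(ab)=(\partial_{\xi}a)\,b+a\,\partial_{\xi}b,\qquad
\partial_{\xi}J(a,b)=a\,\partial_{\xi}b.\label{eq:leibniz}
\end{equation}
Thus $J(a,b)$ plays the role of a primitive of $a\,\mathrm{d}b$.

\begin{lem}
\label{lem:mult}For $a,b\in\A$ and $g\in G$ we have $(ab)(g)=a(g)b(g)$.
\end{lem}

\begin{proof}
Write $g=\exp\ell$ with $\ell$ a Lie series. Commutators of derivations are
derivations, and the Leibniz rule for $\partial_{z}$, evaluated on a word,
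is preserved under limits in $z$. So $\partial_{\ell}$ is a derivation by
(\ref{eq:leibniz}). It lowers degree, and therefore
$\partial_{g}=\exp\partial_{\ell}$ is an automorphism of $\A$. Now evaluate
$\partial_{g}(ab)=(\partial_{g}a)(\partial_{g}b)$ at $\one$.
\end{proof}

We shall also use the finite expansion
\begin{equation}
a(g')-a(g)=\sum_{n=1}^{\deg a}a\big(g\,\pi_{n}(g^{-1}g')\big),
\qquad g,g'\in G.\label{eq:expand}
\end{equation}
For $g$ in a bounded set its $n$-th term is $O(d(g,g')^{n})$. In
particular, $a$ is Lipschitz on bounded subsets of $G$.

\section{A tree-like path has signature $\one$}\label{sec:easy}

\subsection{Cancellation along a loop in a tree}

We need two elementary properties of $\R$-trees (see
\cite[Chapter 2]{Chiswell}). A continuous path covers the arc joining its
endpoints, and the arcs joining finitely many points form a finite
simplicial tree.

\begin{lem}
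\label{lem:walk}Let $\phi:[0,1]\to\tau$ be a continuous loop in an
$\R$-tree. Let $e$ be a map from $\tau\times\tau$ to a group, with
$e(c,c)=\one$ and $e(c',c)=e(c,c')^{-1}$. Then there are partitions
$(t_{i})$ of $[0,1]$ of arbitrarily small mesh for which the ordered product
$\prod_{i}e(\phi(t_{i}),\phi(t_{i+1}))$ equals $\one$.
\end{lem}

\begin{proof}
Take any partition $\mathcal{P}$. Consider the finite tree spanned by
$\phi(\mathcal{P})$, with its branch points and the points of
$\phi(\mathcal{P})$ as vertices. Put $t_{0}=0$, and let $t_{i+1}$ be the
first time $t>t_{i}$ at which either $t\in\mathcal{P}$ or $\phi(t)$ is a
vertex other than $\phi(t_{i})$. By uniform continuity we reach $1$ in
finitely many steps, and we obtain a refinement of $\mathcal{P}$.

The arc from $\phi(t_{i})$ to $\phi(t_{i+1})$ lies in
$\phi([t_{i},t_{i+1}])$, so it contains no other vertex. Hence these two
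vertices are equal or adjacent. Once repetitions are deleted,
$(\phi(t_{i}))$ is a closed walk in a finite tree. Unless it is trivial,
such a walk contains three consecutive terms $c,c',c$: take $c'$ farthest
from the start. Replacing them by $c$ shortens the walk and does not change
the product, so the lemma follows by induction.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of the implication $\Leftarrow$ in Theorem
\ref{thm:main}]
Let $x=\psi\circ\phi$ as in Definition \ref{def:tree}. Fix $N>m$ and
calculate in $T^{(N)}$. For $c,c'\in\tau$, let $\ell(c,c')$ be the
logarithm of $\psi(c)^{-1}\psi(c')$ in $T^{(m)}$, extended by zero in
degrees above $m$. Put $e(c,c')=\exp\ell(c,c')\in T^{(N)}$. Since
$\ell(c',c)=-\ell(c,c')$, Lemma \ref{lem:walk} applies to $e$.

For $s<t$, the elements $e(\phi(s),\phi(t))$ and $X_{s}^{-1}X_{t}$ agree up
to degree $m$. The components of degree $n$ of both are $O((t-s)^{n/p})$.
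For the first element this holds because that component is a fixed
polynomial, homogeneous of degree $n$ for the grading, in the components of
$x_{s}^{-1}x_{t}$. As $X$ and $X^{-1}$ are bounded, it follows that
\[
\|X_{s}\,e(\phi(s),\phi(t))\,X_{t}^{-1}-\one\|\leq C(t-s)^{\theta}.
\]
For a partition given by Lemma \ref{lem:walk}, telescoping yields
\[
\prod_{i}X_{t_{i}}\,e(\phi(t_{i}),\phi(t_{i+1}))\,X_{t_{i+1}}^{-1}
=X_{1}^{-1}.
\]
Hence $\|X_{1}^{-1}-\one\|\leq\exp\big(C\sum_{i}(t_{i+1}-t_{i})^{\theta}
\big)-1$, which tends to $0$ with the mesh. Thus $\pi^{(N)}(X_{1})=\one$
for every $N$.
\end{proof}

\section{A path with signature $\one$ is tree-like}

\subsection{An estimate for polynomial $1$-forms}\label{sec:estimate}

Fix $u,v\in\A$ and a H\"older path $\gamma$. The planar path
$Y_{t}=(u(\gamma_{t}),v(\gamma_{t}))$ is $1/p$-H\"older by
(\ref{eq:expand}). For a polynomial $P$ in $y=(y_{1},y_{2})$, put
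\[
F_{P}=J\big(P(u,v),v\big)\in\A,\qquad
\Lambda_{s,t}(P)=F_{P}(\gamma_{t})-F_{P}(\gamma_{s}).
\]
This is linear in $P$ and additive over intervals. It is our substitute for
$\int_{s}^{t}P(u,v)\,\mathrm{d}v$. The view that polynomial $1$-forms become
exact on the group is that of Lyons and Yang \cite{LY}. The halving argument
below is the usual sewing argument \cite{Lyons,Gubinelli,FdLP}. It is short
here because there is no integral to construct.

\begin{lem}
\label{lem:estimate}Let $B$ be a compact rectangle containing $\im Y$.
There is a constant $C$ such that, for all polynomials $P$,
\[
|\Lambda_{0,1}(P)|\leq C\|P\|_{B},\qquad\mbox{where }
\|P\|_{B}=\max_{|\alpha|\leq m}\,\sup_{B}|D^{\alpha}P|.
\]
\end{lem}

\begin{proof}
We first show that, for every multi-index $\alpha$ and all $s<t$,
\begin{equation}
\big|\Lambda_{s,t}\big((y-Y_{s})^{\alpha}\big)\big|
\leq C_{\alpha}(t-s)^{(|\alpha|+1)/p}.\label{eq:monomial}
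\end{equation}
Let $Q=(y-Y_{s})^{\alpha}$, and expand $F_{Q}(\gamma_{t})-F_{Q}(\gamma_{s})$
by (\ref{eq:expand}). The $n$-th term is $O((t-s)^{n/p})$ uniformly in $s$,
since $F_{Q}$ is a combination of finitely many fixed functionals with
bounded coefficients. By (\ref{eq:leibniz}),
\[
F_{Q}(\gamma_{s}\,\xi_{1}\cdots\xi_{n})=
\Big(\partial_{\xi_{1}}\cdots\partial_{\xi_{n-1}}
\big(Q(u,v)\,\partial_{\xi_{n}}v\big)\Big)(\gamma_{s}).
\]
Now $Q(u,v)$ is a product of $|\alpha|$ factors which vanish at
$\gamma_{s}$. If $n\leq|\alpha|$, every term of the Leibniz expansion leaves
one of them undifferentiated, and so is zero by Lemma \ref{lem:mult}. Since
words span a dense subspace of $V^{\otimes n}$, only the terms of
(\ref{eq:expand}) with $n>|\alpha|$ survive. This proves
(\ref{eq:monomial}).

Given $P$, let $P_{s}$ be its Taylor polynomial of degree $m-1$ at $Y_{s}$,
and put
\[
E_{s,t}=\Lambda_{s,t}(P-P_{s}),\qquad
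M=\sup_{s<t}\frac{|E_{s,t}|}{(t-s)^{\theta}}.
\]
The polynomial $P-P_{s}$ is a finite combination of the
$(y-Y_{s})^{\alpha}$ with $|\alpha|\geq m$, with coefficients bounded in
$s$. Hence $M<\infty$ by (\ref{eq:monomial}). For $r=(s+t)/2$ we have
\begin{gather*}
E_{s,t}=E_{s,r}+E_{r,t}+\Lambda_{r,t}(P_{r}-P_{s}),\\
P_{r}-P_{s}=\sum_{|\alpha|<m}\frac{D^{\alpha}(P-P_{s})(Y_{r})}{\alpha!}
\,(y-Y_{r})^{\alpha}.
\end{gather*}
From here on, $C$ denotes constants independent of $P$, $s$ and $t$. By
Taylor's theorem on the convex set $B$, the coefficient with index $\alpha$
is at most $C\|P\|_{B}(t-s)^{(m-|\alpha|)/p}$ in absolute value. With
(\ref{eq:monomial}) this gives
$|\Lambda_{r,t}(P_{r}-P_{s})|\leq C\|P\|_{B}(t-s)^{\theta}$, and therefore
\[
M\leq2^{1-\theta}M+C\|P\|_{B}.
\]
Since $\theta>1$, we get $M\leq C\|P\|_{B}$. Finally
$\Lambda_{0,1}(P)=E_{0,1}+\Lambda_{0,1}(P_{0})$, and
$|\Lambda_{0,1}(P_{0})|\leq C\|P\|_{B}$ by (\ref{eq:monomial}).
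\end{proof}

\subsection{Opposite sides of a quadrilateral}\label{sec:quad}

The next proposition is the key step. Everything after it is an argument
about metric spaces.

\begin{prop}
\label{prop:quad}Let $\gamma^{1},\ldots,\gamma^{4}$ be H\"older paths, each
ending where the next begins, in cyclic order. Let $A_{i}=\im\gamma^{i}$.
Then $A_{1}\cap A_{3}\neq\emptyset$ or $A_{2}\cap A_{4}\neq\emptyset$.
\end{prop}

\begin{proof}
Suppose that both intersections are empty. By Lemma \ref{lem:mult}, $\A$
restricts to an algebra of continuous functions on the compact set
$A_{1}\cup\ldots\cup A_{4}$. It contains the constants, and it separates
points by the Hahn--Banach theorem. By Urysohn's lemma and the
Stone--Weierstrass theorem, there are $u,v\in\A$ with
\[
u\geq1\mbox{ on }A_{1},\quad v\geq1\mbox{ on }A_{2},\quad
u\leq0\mbox{ on }A_{3},\quad v\leq0\mbox{ on }A_{4}.
\]
So for large $R$ the map $(u,v)$ sends $A_{i}$ into $B_{i}$, where
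$B_{1},\ldots,B_{4}$ are the rectangles cut from $[-R,R]^{2}$ by
$y_{1}\geq1$, $y_{2}\geq1$, $y_{1}\leq0$ and $y_{2}\leq0$ respectively. Let
$\Lambda^{i}(P)$ be the increment of $F_{P}$ along $\gamma^{i}$. Since the
quadrilateral closes up,
\begin{equation}
\Lambda^{1}(P)+\Lambda^{2}(P)+\Lambda^{3}(P)+\Lambda^{4}(P)=0
\quad\mbox{for every polynomial }P.\label{eq:closed}
\end{equation}

Take a smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Choose polynomials $q_{k}\to\chi$ in $C^{m+1}([-R,R])$, and
set $Q_{k}(y)=q_{k}(y_{1})q_{k}'(y_{2})$. Then
\[
\|Q_{k}-q_{k}'(y_{2})\|_{B_{1}}\to0,\qquad
\|Q_{k}\|_{B_{i}}\to0\quad(i=2,3,4).
\]
Put $P=Q_{k}$ in (\ref{eq:closed}) and apply Lemma \ref{lem:estimate} on
each side of the quadrilateral. We obtain $\Lambda^{1}(q_{k}'(y_{2}))\to0$.

On the other hand, every $\partial_{\xi}$ annihilates
$J(q_{k}'(v),v)-q_{k}(v)$ by (\ref{eq:leibniz}). This functional therefore
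vanishes on all nonempty words and is constant on $G$. As $\gamma^{1}$
starts in $A_{4}$ and ends in $A_{2}$,
\[
\Lambda^{1}(q_{k}'(y_{2}))
=q_{k}\big(v(\gamma_{1}^{1})\big)-q_{k}\big(v(\gamma_{0}^{1})\big)\to1,
\]
which is a contradiction.
\end{proof}

\subsection{The smallest path between two points}\label{sec:smallest}

\begin{defn}
A path $\gamma$ is \textit{loop-free} if it is constant on $[s,t]$ whenever
$\gamma_{s}=\gamma_{t}$.
\end{defn}

The following lemma takes the place of the existence and uniqueness of
reduced paths in \cite{BGLY}. Part 1 is a form of classical loop erasure
(compare \cite{Borger}). Allowing paths to pause makes its proof brief.

\begin{lem}
\label{lem:smallest}Let $\eta$ be a H\"older path.

1. There is a loop-free H\"older path $\gamma$ from $\eta_{0}$ to
$\eta_{1}$.

2. Every such $\gamma$ satisfies $\im\gamma\subseteq\im\eta$.
\end{lem}

\begin{proof}
1. Consider the H\"older paths from $\eta_{0}$ to $\eta_{1}$ inside
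$\im\eta$ whose H\"older constant is at most that of $\eta$. By the
Arzel\`a--Ascoli theorem they form a compact set for the uniform distance.
Let $\gamma$ minimise on this set the continuous functional
\[
\gamma\mapsto\iint_{0\leq s<t\leq1}\diam\gamma([s,t])\,
\mathrm{d}s\,\mathrm{d}t.
\]
Suppose $\gamma_{r}=\gamma_{r'}$ with $r<r'$, and obtain $\tilde{\gamma}$ by
making $\gamma$ constant on $[r,r']$. For each interval $I$, the set
$\tilde{\gamma}(I)$ is a point or a subset of $\gamma(I)$. So no diameter
increases, and in particular $\tilde{\gamma}$ is a competitor. By minimality
and the continuity of the integrands, no diameter decreases either. Hence
$\diam\gamma([r,r'])=0$.

2. Suppose $\gamma_{s}\notin\im\eta$. Since $\gamma$ ends in the closed set
$\im\eta$, it must move before it next reaches that set. So there is $t>s$
with $\gamma_{t}\neq\gamma_{s}$ and $\gamma([s,t])\cap\im\eta=\emptyset$.
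Since $\gamma$ is loop-free, also $\gamma([0,s])\cap\gamma([t,1])=\emptyset$.
The paths $\gamma|_{[0,s]}$, $\gamma|_{[s,t]}$, $\gamma|_{[t,1]}$ and the
reversal of $\eta$ now contradict Proposition \ref{prop:quad}.
\end{proof}

\subsection{The height function}\label{sec:height}

We use the standard coding of trees by functions
\cite[Theorem 2.1]{DLG}. If $h:[0,1]\to[0,\infty)$ is continuous and
$h(0)=h(1)=0$, then
\[
d_{h}(s,t)=h(s)+h(t)-2\min_{[s,t]}h\qquad(s\leq t)
\]
defines a pseudometric whose metric quotient $\tau_{h}$ is an $\R$-tree. The
quotient map $\phi:[0,1]\to\tau_{h}$ is continuous and $\phi(0)=\phi(1)$.
Height functions entered the subject in \cite{HL}. Ours is obtained by
measuring compact sets in a continuous and strictly monotone way, an idea
due to Whitney \cite{Whitney}.

\begin{proof}[Proof of the implication $\Rightarrow$ in Theorem
\ref{thm:main}]
Suppose $X_{1}=\one$. Let $\Gamma_{t}$ be the image of a loop-free H\"older
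path from $\one$ to $X_{t}$. By Lemma \ref{lem:smallest}, this compact set
exists and lies in the image of every H\"older path from $\one$ to $X_{t}$.
In particular it does not depend on the path chosen, it lies in $\im X$, and
$\Gamma_{0}=\Gamma_{1}=\{\one\}$. For the same reason, for $s<t$,
\begin{equation}
\Gamma_{t}\subseteq\Gamma_{s}\cup X([s,t]),\qquad
\Gamma_{s}\subseteq\Gamma_{t}\cup X([s,t]).\label{eq:inclusion}
\end{equation}
Define
\[
h(t)=\int_{0}^{1}\big(d(X_{r},\one)-d(X_{r},\Gamma_{t})\big)\,\mathrm{d}r.
\]
Then $h\geq0$ and $h(0)=h(1)=0$. By (\ref{eq:inclusion}), the Hausdorff
distance between $\Gamma_{s}$ and $\Gamma_{t}$ is at most $\diam X([s,t])$,
so $h$ is continuous. Moreover,
\begin{equation}
\Gamma_{t'}\subsetneq\Gamma_{t}\implies h(t')<h(t),\label{eq:strict}
\end{equation}
because the continuous function
$r\mapsto d(X_{r},\Gamma_{t'})-d(X_{r},\Gamma_{t})$ is then nonnegative, and
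is positive when $X_{r}\in\Gamma_{t}\setminus\Gamma_{t'}$.

Let $s<t$ and $d_{h}(s,t)=0$, that is, $h(s)=h(t)=\min_{[s,t]}h$. We claim
that $X_{s}=X_{t}$. Follow a loop-free H\"older path from $\one$ to $X_{s}$
until it first meets $X([s,t])$, say at $X_{t'}$ with $t'\in[s,t]$. The part
traversed is loop-free, so its image is $\Gamma_{t'}$. Thus
\[
\Gamma_{t'}\subseteq\Gamma_{s},\qquad\Gamma_{t'}\cap X([s,t])=\{X_{t'}\}.
\]
The path starts in $\Gamma_{t}$, and by (\ref{eq:inclusion}) it stays there
before the meeting time. As $\Gamma_{t}$ is closed, we also have
$\Gamma_{t'}\subseteq\Gamma_{t}$. But $h(t')\geq h(s)=h(t)$, so
(\ref{eq:strict}) forces $\Gamma_{s}=\Gamma_{t'}=\Gamma_{t}$. Hence $X_{s}$
and $X_{t}$ both lie in $\Gamma_{t'}\cap X([s,t])$, which is a single point.
This proves the claim.

Since $x_{t}=x_{0}\,\pi^{(m)}(X_{t})$, the rule $\psi(\phi(t))=x_{t}$ defines
a map $\psi:\tau_{h}\to G^{(m)}$, and $x=\psi\circ\phi$ is tree-like.
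\end{proof}

\end{document}
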